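\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage,tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\EE}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Holomorphic forms and polynomial point counts for moduli spaces of pointed curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a simpler proof of the theorem of Payne and Willwacher that $\M_{g,n}$ has polynomial point count exactly when $g=0$ or $3g+2n\le24$. The new ingredient is a nonzero holomorphic form on $\Mb_{g,n}$ for $n\ge g+37$, built from the $E_8$ lattice. The only computer calculations used are the earlier ones of Canning, Larson, Payne, and Willwacher for $g+n<150$.
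\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

For a prime power $q$, write $N_{g,n}(q)$ for the number of smooth projective $n$-pointed curves of genus $g$ over $\F_q$, counted up to isomorphism over $\overline\F_q$.

\begin{thm}[Payne--Willwacher \cite{PW26}]\label{thm:main}
The count $N_{g,n}(q)$ is given by a polynomial in $q$ exactly when $g=0$ or $3g+2n\le24$.
\end{thm}

\noindent This was conjectured by Canning, Larson, Payne, and Willwacher \cite{CLPW}. They proved polynomiality in the stated range and settled all cases with $g+n<150$, using a computer. We take these two results as known and prove nonpolynomiality for $g\ge1$ and $g+n\ge150$.

The proof in \cite{PW26} shows that, with two exceptions, one of two Euler characteristics is nonzero. These are $\chi_{11}$ and $\chi_{15,0}$, the Euler characteristics of the parts of $H_c^*(\M_{g,n})$ of weight $11$ and of Hodge type $(15,0)$. For $g\le2000$ that proof combines congruences, explicit prime-counting bounds, and a computation of about $10^8$ residues. For $g>2000$ it combines asymptotic estimates with interval arithmetic on more than two million boxes. Much of the difficulty comes from large values of $n/g$.

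We remove those values by geometry. A holomorphic form of positive degree on $\Mb_{g,n}$ obstructs polynomiality for the open space $\M_{g,n}$, and the form survives when marked points are added. So one form in each genus is enough.

\begin{thm}\label{thm:forms}
For every $g\ge3$ there is an $n\le g+37$ such that $\Mb_{g,n}$ carries a nonzero holomorphic form of top degree.
\end{thm}

In the region that remains, $g$ is at least $57$ and $n/g$ is less than $2$. The Euler characteristics can then be estimated by hand.

\begin{thm}\label{thm:euler}
If $g+n\ge150$ and $n\le g+36$, then $\chi_{11}(\M_{g,n})$ and $\chi_{15,0}(\M_{g,n})$ are not both zero.
\end{thm}

The geometric argument is in Section~\ref{sec:geometric}. The form is a theta series, and we show that it is nonzero by finding its leading term at a totally degenerate curve. That term reduces to a power of a $3\times3$ matrix. Theta series have long been used to construct holomorphic forms on Siegel varieties, by Freitag, Anderson, and Weissauer \cite{Freitag75,Anderson,Weissauer}. Degeneration is also a familiar way to show that a theta series does not vanish on Jacobians; see \cite{CSB}. The forms on $\Mb_{1,n}$ and $\Mb_{2,n}$ are described in \cite{CLPW3}. We do not know of an earlier bound on $n$ that is linear in $g$.

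The analytic argument occupies Sections~\ref{sec:generating}--\ref{sec:estimates}. Its strategy, to isolate a leading term and bound the rest, comes from \cite[Section~6]{CLPW} and \cite[Section~5]{PW26}. The idea of using $\chi_{15,0}$ where $\chi_{11}$ is small is due to Payne and Willwacher \cite{PW26}. In our region the leading term of $\chi_{11}$ vanishes at only one ratio, $n/g\approx0.34$ with $g$ even, and one fixed linear combination of the two Euler characteristics handles it. We expand the generating function in the manner of Bender \cite{Bender}. No result of \cite{PW26} is used, and every numerical inequality below can be checked with a pocket calculator.

\subsection*{Declaration of AI usage}
This paper was written by an AI system (Claude, Anthropic). No code was run in preparing it.

\section{Obstructions to polynomial point counts}\label{sec:obstructions}

For $2g+n\ge3$, let
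\[
E(\M_{g,n};x,y)=\sum_{p,q,j}(-1)^j\,h^{p,q}\bigl(H^j_c(\M_{g,n})\bigr)\,x^py^q
\]
be the Hodge--Deligne polynomial. The function $N_{g,n}$ counts points on the coarse moduli space, which has the same rational cohomology as the stack. If $N_{g,n}$ is a polynomial $P$, then Katz's theorem \cite[Theorem~6.1.2]{Katz} gives
\begin{equation}\label{eq:katz}
E(\M_{g,n};x,y)=P(xy).
\end{equation}
In particular, $\chi_{11}$ and $\chi_{15,0}$ then vanish.

\begin{lem}\label{lem:obstruction}
If $H^{k,0}(\Mb_{g,m})\ne0$ for some $k>0$, then $N_{g,n}$ is not polynomial for any $n\ge m$.
\end{lem}

\begin{proof}
Pullback along the forgetful map shows that $h^{k,0}(\Mb_{g,n})\neq0$. Let $d=3g-3+n$. The boundary has dimension $d-1$, so its Hodge--Deligne polynomial has degree less than $d$ in $x$. By additivity and Serre duality, the coefficient of $x^dy^{d-k}$ in $E(\M_{g,n};x,y)$ is $\pm h^{d,d-k}(\Mb_{g,n})=\pm h^{k,0}(\Mb_{g,n})$. This is incompatible with \eqref{eq:katz}.
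\end{proof}

\begin{proof}[\normalfont\bfseries Proof that Theorem~\ref{thm:main} follows from Theorems~\ref{thm:forms} and~\ref{thm:euler}]
The unstable cases are elementary. For the others we quote two results of \cite{CLPW}. If $g=0$ or $3g+2n\le24$, then the cohomology of $\M_{g,n}$ is of Tate type and $N_{g,n}$ is polynomial \cite[Theorem~1.5]{CLPW}. If $g\ge1$, $3g+2n\ge25$, and $g+n<150$, then $\M_{g,n}$ has nonzero Euler characteristic in weight $11$ or $13$, so $N_{g,n}$ is not polynomial; see the paragraph after Conjecture~1.6, and Corollary~1.8, of \cite{CLPW}.

Now let $g\ge1$ and $g+n\ge150$. If $n\le g+36$, apply Theorem~\ref{thm:euler} and \eqref{eq:katz}. If $n\ge g+37$, apply Lemma~\ref{lem:obstruction}. The required form comes from Theorem~\ref{thm:forms} when $g\ge3$. For $g\le2$, the spaces $H^{11,0}(\Mb_{1,11})$ and $H^{17,0}(\Mb_{2,14})$ are nonzero \cite[Theorem~1.1]{CLPW3}.
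\end{proof}

\section{Geometric proof of nonpolynomiality for \texorpdfstring{$n\ge g+37$}{n >= g+37}}\label{sec:geometric}

Fix $g\ge3$. Write $K$ for the canonical bundle of a moduli stack, $\EE$ for the Hodge bundle, and $\lambda=\det\EE$. The universal curve $\pi\colon\Mb_{g,n+1}\to\Mb_{g,n}$ satisfies $K=\pi^*K\otimes\omega_\pi$ and $\pi_*\omega_\pi=\EE$. Repeated use of the projection formula gives
\[
H^0(\Mb_{g,n},K)=H^0(\Mb_g,K\otimes\EE^{\otimes n}).
\]
Since $\lambda\subset\EE^{\otimes g}$, Theorem~\ref{thm:forms} follows once we find a nonzero section of $K\otimes\lambda\otimes\EE^{\otimes k}$ on $\Mb_g$ with $k\le37$.

\subsection{Theta series}
We realize the $E_8$ lattice in $\C^4$, with inner product $(y,y')=\re\sum y_a\overline{y'_a}$, as
\[
\Lambda=\Bigl\{y\in\Z[i]^4\cup\bigl(\Z[i]+\tfrac{1+i}2\bigr)^4:\ \sum_a(\re y_a+\im y_a)\in2\Z\Bigr\}.
\]
Let $V=\C^g$, with basis $e_0,\dots,e_{g-1}$. We regard $x=(x_0,\dots,x_{g-1})\in\Lambda^g$ as a $4\times g$ matrix with rows $r_1,\dots,r_4\in V$. For $\Pi$ in the Siegel upper half-space, set
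\[
\mathbf e(x,\Pi)=\exp\Bigl(\pi i\sum_{j,k}(x_j,x_k)\Pi_{jk}\Bigr).
\]
Suppose $Q$ is a $\mathrm{GL}(V)$-equivariant polynomial map from $V^4$ to a representation $\rho$. The four complex coordinates span an isotropic subspace of the dual of $\Lambda\otimes\C$, so $Q$ is pluriharmonic. By the transformation law for theta series \cite[Chapter~II]{Freitag91}, the sum $\sum_xQ(r_1,\dots,r_4)\,\mathbf e(x,\Pi)$ is therefore a Siegel modular form of level one and weight $\det^4\otimes\rho$. It defines a section of $\lambda^4\otimes\rho(\EE)$ on $\M_g$, where $e_j$ stands for the $j$th normalized abelian differential.

For a $3$-dimensional subspace $W\subset V$, the subspace $W\cdot V\subset\Sym^2V$ equals $(W\otimes V)/\bigwedge^2W$. It has dimension $3g-3$ and determinant $(\det W)^{g-2}\otimes(\det V)^3$. Sections of $\mathcal O(g-2)$ on the Grassmannian are polynomials in the Pl\"ucker coordinates. Hence the inclusion $W\cdot V\subset\Sym^2V$ gives an equivariant map
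\[
D\colon V^3\longrightarrow{\textstyle\bigwedge^{3g-3}}\Sym^2V\otimes(\det V)^{-3},
\]
which is a homogeneous polynomial of degree $g-2$ in $r_1\wedge r_2\wedge r_3$. If $r_1,r_2,r_3$ are a basis of $W$, then $D(r_1,r_2,r_3)$ spans the line $\bigwedge^{3g-3}(W\cdot V)\otimes(\det V)^{-3}$. We abbreviate it to $D(x)$.

Take $Q=D(x)\otimes r_{a_1}\otimes\dots\otimes r_{a_k}$ for any indices $a_1,\dots,a_k$. The codifferential of the period map sends $\Sym^2\EE$ to $\Omega^1_{\M_g}$ by $e_je_l\mapsto2\pi i\,d\Pi_{jl}$. We obtain a section of $K\otimes\lambda\otimes\EE^{\otimes k}$ on $\M_g$. Its components are the top forms
\begin{equation}\label{eq:theta}
\Theta_\phi=\sum_{x\in\Lambda^g}\phi(x)\,\mathbf e(x,\Pi)\,D(x).
\end{equation}
As the indices $a_1,\dots,a_k$ vary, $\phi$ runs through all monomials of degree $k$ in the entries of $x$.

\begin{lem}\label{lem:extend}
These sections extend holomorphically to $\Mb_g$.
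\end{lem}

\begin{proof}
It is enough to work near a curve with one node. The normalized differentials are a local frame of $\EE$ there. If the node is separating, then $\Pi$ is holomorphic and there is nothing to prove.

Otherwise, let $t=0$ be the boundary. For a suitable homology basis, $\Pi_{00}-\frac1{2\pi i}\log t$ and all other entries of $\Pi$ are holomorphic \cite[Chapter~III]{Fay}. So $D(x)$ has at most a simple pole. If $x_0\ne0$, then $t$ divides $\mathbf e(x,\Pi)$. If $x_0=0$, then no element of $W\cdot V$ involves $e_0^2$, so $D(x)$ does not involve $d\Pi_{00}$ and has no pole. Thus every term of \eqref{eq:theta} is holomorphic, and the series converges uniformly near $t=0$.
\end{proof}

\subsection{A totally degenerate curve}
Let $\Gamma$ be the trivalent plane graph in Figure~\ref{fig:ladder}. It has bounded faces $F_0,\dots,F_{g-1}$ and $3g-3$ edges. For a vector $v=(v_0,\dots,v_{g-1})$ and an edge $e$ between $F_j$ and $F_k$, put $v_e=v_j-v_k$, with $v_\infty=0$. The sign will not matter. Applied to $x\in\Lambda^g$, this labels the edges by the vectors
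\[
x_0,\qquad x_k\ \text{ and }\ x_0-x_k\quad(1\le k\le g-1),\qquad x_{k+1}-x_k\quad(1\le k\le g-2).
\]

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=1.6cm,y=.55cm,font=\small]
\draw (0,0)--(1,1)--(4,1)--(5,0)--(4,-1)--(1,-1)--cycle;
\foreach \a in {1,2,3,4}{\draw (\a,-1)--(\a,1);\fill (\a,1) circle (1.5pt);\fill (\a,-1) circle (1.5pt);}
\fill (0,0) circle (1.5pt);\fill (5,0) circle (1.5pt);
\draw (0,0) .. controls (0,3.8) and (5,3.8) .. (5,0);
\node at (.68,0){$F_1$};\node at (1.5,0){$F_2$};\node at (2.5,0){$F_3$};
\node at (3.5,0){$F_4$};\node at (4.32,0){$F_5$};
\node at (2.5,1.9){$F_0$};\node at (5.5,1.5){$F_\infty$};
\end{tikzpicture}
\caption{The graph $\Gamma$ for $g=6$. In general the ladder has $g-2$ rungs.}
\label{fig:ladder}
\end{figure}

The stable curve with rational components and dual graph $\Gamma$ has a deformation space with one coordinate $t_e$ for each edge. Choose $B$-cycles lying over the boundaries of the bounded faces, and $A$-cycles in the span of the vanishing cycles. The standard expansion of the period matrix \cite{Fay,HuNorton} is
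\begin{equation}\label{eq:period}
2\pi i\sum_{j,k}\Pi_{jk}v_jv_k=\sum_ev_e^2\log t_e+\sum_{j,k}h_{jk}(t)v_jv_k,
\end{equation}
with $h_{jk}$ holomorphic.

Two distinct faces $F_j$ and $F_k$ with no common edge have no common vertex. In that case the $j$th differential on the central fiber vanishes on every component that meets the $k$th $B$-cycle, so $h_{jk}(0)=0$. For equal or adjacent faces, $(x_j,x_k)$ is determined by the norms $|x_e|^2$. It follows from \eqref{eq:period} that
\begin{equation}\label{eq:term}
\mathbf e(x,\Pi)\,D(x)=\prod_et_e^{|x_e|^2/2}\,\bigl(c(x)D_\Gamma(x)+O(t)\bigr)\bigwedge_e\frac{dt_e}{t_e}.
\end{equation}
Here $c(x)$ is nonzero and depends only on the numbers $|x_e|^2$. The scalar $D_\Gamma(x)$ is the image of $D(x)$ under the map induced by $\Sym^2V\to\C^{3g-3}$, $vv'\mapsto(v_ev'_e)_e$.

For $y,y',y''\in\C^4$, let $[y,y',y'']$ be the determinant formed from their first three coordinates.

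\begin{lem}\label{lem:det}
Up to a nonzero constant factor, $D_\Gamma(x)=\prod_{k=1}^{g-2}[x_0,x_k,x_{k+1}]$.
\end{lem}

\begin{proof}
Both sides are polynomials of degree $3(g-2)$ in $r_1,r_2,r_3$, and the brackets are distinct irreducible cubics. So it suffices to show that the two sides have the same zeros.

Let $W$ be the span of $r_1,r_2,r_3$. Then $D_\Gamma(x)=0$ exactly when $W\cdot V\to\C^{3g-3}$ is not onto, that is, when some nonzero combination $S$ of the bilinear forms $v_ev'_e$ has $W$ in its kernel. These combinations are the symmetric matrices whose entries $S_{jk}$ vanish for distinct nonadjacent faces. The kernel condition says that each row of $S$ is a linear relation among the projections $\bar x_k\in\C^3$ of the columns of $x$.

If $[x_0,x_k,x_{k+1}]=0$, take $S=cc^{\mathsf T}$, where $c$ is a relation among $\bar x_0,\bar x_k,\bar x_{k+1}$. Conversely, suppose no bracket vanishes. Row $g-1$ of $S$ is supported on $\{0,g-2,g-1\}$, so it is zero. By symmetry, row $g-2$ is then supported on $\{0,g-3,g-2\}$, so it is zero too. Continuing down to row $2$ leaves two rows supported on $\{0,1\}$, and these also vanish.
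\end{proof}

\subsection{The leading term}

\begin{prop}\label{prop:nonzero}
There is a polynomial $\phi$ of degree $37$ in the entries of $x$ such that $\Theta_\phi$ is not identically zero.
\end{prop}

\begin{proof}
Consider the roots
\[
\alpha_1=(1,0,0,1),\qquad\alpha_2=(0,1,0,1),\qquad\alpha_3=(0,0,1,1),
\]
and their sum $\gamma$. Distinct $\alpha_a$ have inner product $1$, and $|\gamma|^2=12$. If $y\in\Lambda$ and $|y|^2\le2$, then $y_a+y_4$ is one of the $13$ Gaussian integers of absolute value at most $2$, and it equals $2$ only for $y=\alpha_a$. So there is a polynomial $\phi_a(y)$ of degree $12$ that vanishes at every such $y$ except $\alpha_a$. Set
\[
\phi(x)=\phi_1(x_1)\,\phi_2(x_2-x_1)\,\phi_3(x_0-x_2)\,\psi(x_{g-1}),
\]
where $\psi$ is a linear form to be chosen.

We restrict the coefficient of $\bigwedge dt_e/t_e$ to an arc $t_e=t^{\ell_e}$. Choose positive integers $\ell_e$ so that $\sum\ell_e|x_e|^2=T^2\cE_2+T\cE_1+\cE_0$, where $T$ is large,
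\begin{align*}
\cE_2&=|x_1|^2+|x_2-x_1|^2+|x_0-x_2|^2,\\
\cE_1&=\sum_{k\ge3\text{ odd}}\bigl(2|x_k|^2+|x_0-x_k|^2\bigr)+\sum_{k\ge4\text{ even}}\bigl(|x_k|^2+2|x_0-x_k|^2\bigr),
\end{align*}
and $\cE_0$ is the sum of $|x_e|^2$ over the remaining edges. The $\cE_j$ are nonnegative integers. Among the $x$ for which the first three factors of $\phi$ are nonzero, the terms \eqref{eq:term} of lowest order in $t$ are therefore found by minimizing first $\cE_2$, then $\cE_1$, and then $\cE_0$.

Minimizing $\cE_2$ forces $x_1=\alpha_1$, $x_2=\gamma-\alpha_3$, and $x_0=\gamma$.

To minimize $\cE_1$, consider
\[
2|y|^2+|\gamma-y|^2=3|y|^2-2(y,\gamma)+12=3|y-\gamma/3|^2+8.
\]
This equals $10$ for $y=\alpha_a$. It is at least $12$ for $y=0$ and for every other root, since then $(y,\gamma)\le3$. For $|y|\ge2$ it is at least $3(2-2/\sqrt3)^2+8>10$. Hence there are indices $a_k\in\{1,2,3\}$, with $a_1=1$ and $a_2=3$, such that
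\[
x_k=\alpha_{a_k}\quad(k\text{ odd}),\qquad x_k=\gamma-\alpha_{a_k}\quad(k\ge2\text{ even}).
\]

Finally, $|x_{k+1}-x_k|^2$ is $2$ if $a_k\ne a_{k+1}$, and $4$ otherwise. So $\cE_0$ is minimal exactly when consecutive indices differ.

All of these minimizers have the same norms $|x_e|^2$, and hence the same $c(x)$. Moreover $[x_0,x_k,x_{k+1}]=-J_{a_ka_{k+1}}$, where
\[
J=\bigl([\gamma,\alpha_a,\alpha_b]\bigr)_{a,b}=\begin{pmatrix}0&1&-1\\-1&0&1\\1&-1&0\end{pmatrix}.
\]
By Lemma~\ref{lem:det}, the coefficient of the lowest power of $t$ is a nonzero multiple of
\[
\sum_{b=1}^3(J^{g-3})_{3b}\,\psi(y^{(b)}),
\]
where $y^{(b)}$ is $\alpha_b$ for even $g$ and $\gamma-\alpha_b$ for odd $g$. Since $J^3=-3J$, the third row of a power of $J$ is never zero. The vectors $y^{(b)}$ are linearly independent over $\C$, so the sum is nonzero for a suitable $\psi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forms}]
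By Proposition~\ref{prop:nonzero}, $\Theta_\phi\ne0$ for some monomial $\phi$ of degree $k\le37$. By Lemma~\ref{lem:extend}, it is a component of a section of $K\otimes\lambda\otimes\EE^{\otimes k}$ on $\Mb_g$. This section gives a nonzero top form on $\Mb_{g,g+k}$.
\end{proof}

\section{The generating function}\label{sec:generating}

Let $\mu$ be the M\"obius function, and let $B_k(y)$ and $B_k=B_k(0)$ be the Bernoulli polynomials and numbers. Put
\[
M_\ell=\frac1\ell\sum_{d\mid\ell}\mu(\ell/d)(w^d-1),\qquad
E_\ell=\frac1\ell\sum_{d\mid\ell}\mu(\ell/d)u^{-d},\qquad
X_\ell=-\frac{\mu(\ell)}\ell\,p.
\]
Let $U_\ell(X)$ be the formal expansion, by Stirling's series, of
\[
\bigl(-\ell u^\ell(1-u^\ell)\bigr)^X\,\Gamma(X-E_\ell)/\Gamma(-E_\ell).
\]
We use the formulas of \cite[Theorem~7.1]{PW24} and \cite{CLPW2}, with the symmetric group action forgotten. For $g\ge2$, they say that $\frac12\chi_{11}(\M_{g,n})$ and $\chi_{15,0}(\M_{g,n})$ are the coefficients of $w^{10}$ and $w^{14}$, respectively, in
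\begin{equation}\label{eq:known}
\frac{-n!}{1-w}\,[u^{g+n-1}p^n]\prod_{\ell\ge1}\frac{U_\ell(X_\ell-M_\ell)}{U_\ell(X_\ell)}.
\end{equation}

As in \cite[Section~3]{PW26}, we separate the factor with $\ell=1$. Set $z=-up$, $\xi=1-z$, and $\tau=u/\xi$, and define
\[
\Delta_\ell=\mu(\ell)\xi u^{\ell-1}+\sum_{d\mid\ell,\ d>1}\mu(\ell/d)u^{\ell-d},\qquad
f_k(M)=-\frac{B_{k+1}(-M)-B_{k+1}}{k(k+1)}.
\]
Then $E_\ell-X_\ell=\Delta_\ell/(\ell u^\ell)$. By Stirling's series with a shift \cite[(5.11.8)]{DLMF}, the $\ell$th factor of \eqref{eq:known} is $(1-u^\ell)^{-M_\ell}\cR_\ell$, where
\[
\cR_\ell=\Delta_\ell^{-M_\ell}\exp\sum_{k\ge1}f_k(M_\ell)\Bigl(\frac{\ell u^\ell}{\Delta_\ell}\Bigr)^k.
\]
The cyclotomic identity gives $\prod_\ell(1-u^\ell)^{-M_\ell}=(1-u)/(1-wu)$. So the product in \eqref{eq:known} is $\xi^{1-w}\cG$, where
\begin{equation}\label{eq:G}
\cG=\exp\Bigl(\sum_{k\ge1}d_k\tau^k\Bigr)\cdot\cR,\qquad
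\cR=\frac{1-u}{1-wu}\prod_{\ell\ge2}\cR_\ell,
\end{equation}
and $d_k=f_k(w-1)=(-1)^{k+1}f_k(-w)$.

Substitute $u=\xi\tau$ and write $\cG=\sum G_r\tau^r$. Each $G_r$ lies in $\Q[w,\xi]$ and has degree at most $2r$ in $\xi$. With $(y)_n=y(y+1)\cdots(y+n-1)$, define a $\Q[w]$-linear map $\cL$ by
\[
\cL(\xi^e)=\frac{n!}{(g-2)_n}[z^n]\,\xi^{\,2-g-w+e}=\frac{(w+g-2-e)_n}{(g-2)_n}.
\]
Set
\[
c_k=\frac{2\,(k-1)!}{(2\pi)^{k+1}},\qquad
\omega_r=\frac{c_{g-1-r}}{c_{g-1}}=\prod_{j=1}^r\frac{2\pi}{g-1-j},\qquad
F=\frac{\cL(G_{g-1})}{c_{g-1}}.
\]
Then \eqref{eq:known} is a nonzero constant times $F/(1-w)$. Theorem~\ref{thm:euler} thus asserts that the coefficients of $w^{10}$ and $w^{14}$ in $F/(1-w)$ are not both zero.

Euler's formula $B_m/m!=-2\zeta(m)(2\pi)^{-m}\re(i^m)$, valid for $m\ge2$, gives
\begin{equation}\label{eq:fourier}
[w^j]\,d_k=c_k\,\zeta(k+1-j)\,[w^j]\re\bigl(i^{k+1}e^{2\pi iw}\bigr)\qquad(1\le j<k).
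\end{equation}
Also $d_k(0)=0$. Here and below, real and imaginary parts are taken coefficientwise.

\section{Analytic proof of nonpolynomiality for \texorpdfstring{$n\le g+36$}{n <= g+36}}\label{sec:analytic}

From now on, $\nu=g+n\ge150$ and $n\le g+36$. It follows that
\begin{equation}\label{eq:range}
g\ge57,\qquad\frac{g-j}{\nu-j}\ge\frac{57-j}{150-j}\quad(0\le j\le4).
\end{equation}
In particular, the quantities $s=g/\nu$ and $L=\log\frac{\nu-2}{g-2}$ satisfy $0.38\le s\le1$ and $0\le L\le0.99$.

\subsection{The leading term and the remainder}
For $f=\sum f_jw^j$, put
\[
|f|=\sum_{j\le14}|f_j|,\qquad\|f\|=\sum_j2^j|f_j|.
\]
Both are submultiplicative. The main contributions to $G_{g-1}$ are the products $d_{g-1-r}G_r$ with $r$ small. In view of \eqref{eq:fourier}, we define
\[
\Sigma=\sum_{r=0}^{18}(-i)^r\omega_r\,\cL(G_r),\qquad F_0=\re\bigl(i^g(e^{2\pi iw}-1)\,\Sigma\bigr).
\]
The following two estimates are proved in Section~\ref{sec:estimates}.

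\begin{prop}\label{prop:remainder}
We have $|F-F_0|<0.002$.
\end{prop}

\begin{prop}\label{prop:leading}
There are real numbers $0\le a\le0.043$ and $0\le b\le0.05$, and a series $\varepsilon(w)$ with $\varepsilon(0)=0$ and $\|\varepsilon\|\le0.1$, such that
\[
\frac{\Sigma}{1-w}=e^{Lw}\Bigl(\frac1{1-w}+ia-ibw+\varepsilon\Bigr).
\]
\end{prop}

\subsection{Proof of Theorem~\ref{thm:euler}}
Put $\eta=L+2\pi i$. Up to sign, $F_0/(1-w)$ is the real part (for even $g$) or the imaginary part (for odd $g$) of
\begin{equation}\label{eq:model}
(e^{\eta w}-e^{Lw})\Bigl(\frac1{1-w}+ia-ibw+\varepsilon\Bigr).
\end{equation}
The term $1/(1-w)$ contributes $e^{Lw}\sum\sigma_kw^k$, where $\sigma_k$ is the sum of the Taylor coefficients through degree $k$ of $\cos2\pi w-1$ or of $\sin2\pi w$. The values we need are as follows; in each case $\sigma_{k+1}=\sigma_k$ for the listed $k$.
{\small
\[
\begin{array}{c|ccccccc}
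k\ \ (g\text{ even})&2&4&6&8&10&12&14\\\hline
\sigma_k&-19.7392&45.2002&-40.2566&19.9880&-6.4382&1.4653&-0.2491
\end{array}
\]
\[
\begin{array}{c|ccccc}
k\ \ (g\text{ odd})&1&3&5&7&9\\\hline
\sigma_k&6.2832&-35.0585&46.5467&-30.1591&11.8996
\end{array}
\]}%
Write $p_j=L^j/j!+L^{j+1}/(j+1)!$. The sums below alternate and their tails decrease, so cutting one off after a negative term gives a lower bound.

\subsubsection*{Case A: $g$ is odd, or $L\ge0.55$}
We show that $\chi_{11}\ne0$. The coefficient of $w^{10}$ in $e^{Lw}\sum\sigma_kw^k$ is at least
\begin{align*}
&11.89\,p_0-30.16\,p_2+46.54\,p_4-35.06\,p_6&&(g\text{ odd}),\\
&{-6.44}+19.98\,p_1-40.26\,p_3&&(g\text{ even}).
\end{align*}
The first expression is concave on $[0,0.99]$, and exceeds $6.1$ at both ends. The second is increasing on $[0.55,0.99]$, and exceeds $6.3$ at $0.55$.

Since $|\eta|<6.361$, the coefficient of $w^{10-j}$ in $e^{\eta w}-e^{Lw}$ has absolute value at most $30$ for $j=0$, and at most $47\cdot2^{j-1}$ for $j\ge1$. So the other terms of \eqref{eq:model} contribute at most
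\[
30a+47\bigl(b+\tfrac12\|\varepsilon\|\bigr)\le5.99.
\]
By Proposition~\ref{prop:remainder}, the coefficient of $w^{10}$ in $F/(1-w)$ is nonzero.

\subsubsection*{Case B: $g$ is even and $L\le0.55$}
We apply the functional $\Phi=16\,[w^{14}]-[w^{10}]$. First,
\[
\Phi\Bigl(e^{Lw}\sum\sigma_kw^k\Bigr)\approx2.4526+3.4566\,p_1-62.755\,p_3+274.61\,p_5-624.37\,p_7+723.2\,p_9-315.8\,p_{11},
\]
where $\approx$ indicates only that the coefficients have been rounded. The terms $ia-ibw$ contribute $-aY+b\,dY/dL$, where
\[
Y=\Phi(e^{Lw}\sin2\pi w)\approx19.061\,L-27.468\,L^3+4.928\,L^5-0.235\,L^7+\cdots.
\]
On $[0,0.55]$ we have $Y\le19.07L-25.9L^3$ and $dY/dL\ge19.06-82.41L^2\ge-11L$. The two contributions together are therefore at least
\[
2.45+L\,\bigl(2.08+1.72L-9.35L^2-2.62L^3+2.28L^4\bigr).
\]
The polynomial in parentheses is concave on $[0,0.55]$ and exceeds $-0.03$ at both ends. So the total exceeds $2.43$.

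It remains to bound the contribution of $\varepsilon$. For $1\le j\le10$,
\[
\bigl|\Phi(w^je^{\eta w})\bigr|=\frac{|\eta|^{10-j}}{(10-j)!}\,\Bigl|\frac{16\,\eta^4}{(11-j)_4}-1\Bigr|.
\]
This increases with $L$, because the last fraction has absolute value greater than $1$, grows in size, and turns away from the positive real axis. At $L=0.55$, the values for $j=1,\dots,6$ are less than $28$, $78$, $180$, $359$, $620$, $1060$. For every $j\ge7$, the triangle inequality gives $|\Phi(w^je^{\eta w})|<1500$. Hence $|\Phi(w^je^{\eta w})|\le22.5\cdot2^j$ for all $j\ge1$. Also $|\Phi(w^je^{Lw})|\le0.01\cdot2^j$.

So $\varepsilon$ contributes at most $2.26$, and $F-F_0$ contributes at most $17\cdot0.002$. The sum of these is less than $2.43$. Thus $\Phi(F/(1-w))\ne0$, and one of $\chi_{11}$ and $\chi_{15,0}$ is nonzero.\qed

\section{Proofs of the two estimates}\label{sec:estimates}

\subsection{Majorants}
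For $f=\sum f_{je}w^j\xi^e$, let $\|f\|_{R,S}=\sum|f_{je}|R^jS^e$. We omit $S$ when $\xi$ does not occur. Put $\beta_k=\max(1/2,k/10)$. Then
\[
|B_m|\le\frac{4\,m!}{(2\pi)^m}\quad(m\ge0),\qquad|B_m|\le\beta_k^m\quad(0\le m\le k).
\]
The first bound follows from Euler's formula. The second holds by inspection for $m\le6$, and follows from the first and $m!\le(m/2)^m$ for $m\ge7$. Expanding the Bernoulli polynomial, we find for a polynomial $M$ of norm $m$ that
\begin{equation}\label{eq:fk}
\|f_k(M)\|_R\le\frac{(m+\beta_k)^{k+1}}{k(k+1)},\qquad
\|f_k(M)/M\|_R\le\frac{(m+\beta_k)^k}{k}.
\end{equation}

For $\ell\ge2$, let $m_\ell=\|M_\ell\|_R$. Let $\delta_\ell(u)$ be obtained from $\Delta_\ell-1$ by taking the norm of the coefficient of each power of $u$. Proper divisors of $\ell$ are at most $\ell/2$, so $\delta_\ell\le\max(1,S)\,u^{\lceil\ell/2\rceil}/(1-u)$ coefficientwise.

\begin{lem}\label{lem:majorant}
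Let $\ell\ge2$, and suppose $\beta\ge\beta_k$ for all $k\le N/\ell$. Through order $u^N$, the norms of the coefficients of $(\log\cR_\ell)/M_\ell$ are bounded by the coefficients of $-\log(1-y_\ell)$, where
\[
y_\ell=\delta_\ell+\ell(m_\ell+\beta)u^\ell.
\]
\end{lem}

\begin{proof}
By \eqref{eq:fk}, a majorant is
\[
-\log(1-\delta_\ell)+\sum_{k\ge1}\frac1k\Bigl(\frac{\ell(m_\ell+\beta)u^\ell}{1-\delta_\ell}\Bigr)^k=-\log(1-y_\ell).\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{prop:remainder}}
Let $\sum G_r^\flat\tau^r$ be obtained from \eqref{eq:G} by omitting the $d_k$ with $k\ge g/2$. At most one omitted term can occur in a monomial of order $g-1$. Hence $G_r^\flat=G_r$ for $r<g/2$, and
\[
G_{g-1}=G^\flat_{g-1}+\sum_{0\le r\le g/2-1}d_{g-1-r}\,G_r^\flat.
\]
So $F-F_0=\sum_{r<g}\epsilon_r\,\cL(G^\flat_r)$ for certain series $\epsilon_r(w)$. With $\theta=25/g$, the proposition follows from the two bounds
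\begin{equation}\label{eq:two}
|\epsilon_r|\le1.5\cdot10^{-7}\,\theta^r,\qquad\sum_{r<g}|\cL(G_r^\flat)|\,\theta^r\le11000.
\end{equation}

For the first bound we use \eqref{eq:fourier} and $e^{2\pi}-1<534.5$. There are three ranges in which $\epsilon_r$ can be nonzero.
\begin{itemize}
\item If $r\le18$, then $|\epsilon_r|\le535\,\omega_r\,(\zeta(g-14-r)-1)$. Since $\omega_r\le(\theta/2)^r$ and $\zeta(m)-1\le2^{1-m}$, this is at most $535\cdot2^{-42}\,\theta^r$.
\item If $19\le r\le g/2-1$, then $|\epsilon_r|\le535\,\omega_r$. The factors of $\omega_r\theta^{-r}$ are less than $1$ and decrease with $g$. So $\omega_r\theta^{-r}$ is at most its value at $r=19$ and $g=57$, which is less than $2.8\cdot10^{-10}$.
\item If $r=g-1$, then $\epsilon_r\theta^{-r}=\pi\,(2\pi g/25)^{g-1}/(g-2)!$. This decreases with $g$ and is less than $2\cdot10^{-8}$ at $g=57$.
\end{itemize}

For the second bound, write $\cR=\sum R_mu^m$ and let $m<g$. The coefficient of $z^j$ in $(1-z)^{2-g+m-w}$ has $\|\cdot\|_1$-norm at most $(g+1-m)_j/j!$, which increases with $j$. Therefore, using \eqref{eq:range},
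\[
|\cL(\xi^mR_m)|\le\frac{(g+1-m)_n}{(g-2)_n}\,\|R_m\|_{1,2}\le s^m\,\frac{(g+1)_n}{(g-2)_n}\,\|R_m\|_{1,2}\le20\,s^m\|R_m\|_{1,2}.
\]
The sum in \eqref{eq:two} is thus at most
\begin{equation}\label{eq:product}
20\cdot\exp\Bigl(\sum_{k<g/2}\|d_k\|_1\theta^k\Bigr)\cdot\sum_{m<g}\|R_m\|_{1,2}\,u^m,\qquad u=s\theta=\frac{25}\nu\le\frac16.
\end{equation}

For $k\le12$, \eqref{eq:fk} gives $\|d_k\|_1\theta^k\le1/k$. For $13\le k<g/2$, the factorial bound on $B_m$ gives $\|d_k\|_1\theta^k\le341\,(k-1)!\,(\theta/2\pi)^k$. Here $\theta/2\pi<\min(0.07,2/k)$. So $(k-1)!\,(\theta/2\pi)^k$ is less than $10^{-4}$ for $13\le k\le28$, and less than $(2/e)^k$ for $k\ge29$. The exponent in \eqref{eq:product} is therefore less than $3.11+0.73<\log50$.

For the last factor, apply Lemma~\ref{lem:majorant} with $R=1$, $S=2$, $N=g-1$, and $\beta=\nu/20$. We have $m_\ell\le1$ and $(1+\beta)u^2\le17/72$. Hence $y_2\le\frac13+\frac{17}{36}<0.81$ and $\sum_{\ell\ge3}y_\ell\le0.16+0.64\cdot\frac{17}{72}<0.32$. The last factor is at most
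\[
\frac{1+u}{1-u}\prod_{\ell\ge2}\frac1{1-y_\ell}<\frac{1.4}{0.19\cdot0.68}<11.
\]
This proves \eqref{eq:two}.\qed

\subsection{Proof of Proposition~\ref{prop:leading}}
We have $\cL(\xi^e)=P\rho_e$, where
\[
P=\prod_{j=g-2}^{\nu-3}\Bigl(1+\frac wj\Bigr),\qquad\rho_e=\prod_{j=1}^e\frac{w+g-2-j}{w+\nu-2-j}.
\]
Let $\cL_0=\cL/P$. Only $e\le36$ occurs in $\Sigma$. With $m=\nu-2-j$, the $j$th factor of $\rho_e$ has norm $1-\frac nm+\frac{2n}{m(m-2)}\le1-\frac n{m+3}\le s$. So
\begin{equation}\label{eq:rho}
\|\rho_e\|\le s^e,\qquad\|\cL_0(f)\|\le\|f\|_{2,s}\quad(\deg_\xi f\le36).
\end{equation}
The constant term of that factor is $s-(1-s)(j+2)/m$. For $e\le4$ we deduce
\begin{equation}\label{eq:rho2}
\|\rho_e-\rho_e(0)\|\le s^e-\rho_e(0)\le s^{e-1}(1-s)\,\frac{e(e+5)}{288}<\frac1{75}.
\end{equation}

Every $M_\ell$ is divisible by $w-1$. So we may write $\log\cG=(w-1)\sum_{r\ge1}A_r\tau^r$, and $G_r=(w-1)C_r$ for $r\ge1$. Only the factors with $\ell\le4$ contribute through order $\tau^2$, and they give
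\[
A_1=\xi-\frac w2(1-\xi^2),\qquad
A_2=\frac{2w^2-w}{12}+\frac{1+w^2}2\,\xi^2+\frac{w+w^2}3\,\xi^3+\frac w4\,\xi^4.
\]
Set $a=\omega_1\rho_1(0)$ and $b=\frac12\omega_1(1-\rho_2(0))$. By \eqref{eq:range}, we have $0\le a\le2\pi/147<0.043$ and $0\le b\le\frac\pi{55}\bigl(1-(\frac{53}{146})^2\bigr)<0.05$. Define $\varepsilon_0$ by
\[
\Sigma/P=1+(1-w)(ia-ibw+\varepsilon_0).
\]
At $w=0$ we have $\cG=1-\xi\tau$, so $\varepsilon_0(0)=0$. We bound the contributions of each order $r$ to $\varepsilon_0$.

\subsubsection*{Order one}
Since $C_1=A_1$, \eqref{eq:rho2} shows that the contribution has norm at most $2\omega_1/75<0.0031$.

\subsubsection*{Order two}
From $C_2=A_2+\frac12(w-1)A_1^2$ we get
\[
24\,C_2=3(1-\xi^2)^2w^3+(1-12\xi+18\xi^2+20\xi^3-3\xi^4)w^2+(-2+12\xi+12\xi^2-4\xi^3+6\xi^4)w.
\]
At $\xi=s\in[0.38,1]$ the three coefficients are nonnegative. So the norm of $C_2|_{\xi=s}$ is its value at $w=2$, namely $1-s+2s^2+3s^3+s^4\le7.6s^2$. By \eqref{eq:rho2}, replacing $s^e$ by $\rho_e$ costs at most $\frac2{75}\cdot\frac{44}3<0.392$. We have $\omega_2s^2<0.00192$ and $\omega_2<0.0133$. The contribution therefore has norm less than $0.0199$.

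\subsubsection*{Orders three to eighteen}
Put $t=8/g\le8/57$ and $u=st\le8/150$. The quotient $\omega_r/t^r$ decreases with $g$ and is log-convex in $r$. Evaluating it at $g=57$ and $r=3,18$ shows that $\omega_r\le0.58\,t^r$ for $3\le r\le18$.

Let $a_r=\|A_r\|_{2,s}\,t^r$. Then
\[
a_1=t+u+u^2/t<0.214,\qquad a_2\le\tfrac56t^2+5u^2<0.031.
\]
For the first bound, note that the expression increases in both variables when $u\le t$. We claim that $a_3+\dots+a_{18}<0.02$. The factors of \eqref{eq:G} contribute to this sum as follows.
\begin{itemize}
\item The $d_k$ contribute less than $0.006$. Indeed, $d_3=-w^2(w-1)^2/12$ gives $t^3<0.0028$. For $k\ge4$, use \eqref{eq:fk} and the fact that $\|f/(w-1)\|\le\|f\|$ when $f(1)=0$. The resulting bounds $(2+\beta_k)^{k+1}t^k/(k(k+1))$ for $4\le k\le18$ decrease. They begin $0.0019$, $0.00045$, $0.00015$, $0.00006$, $0.00003$, so their sum is less than $0.003$.
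\item The factor $(1-u)/(1-wu)$ contributes $\sum_{m\ge3}(2^m-1)u^m/m<0.0004$.
\item For $\ell\ge2$, apply Lemma~\ref{lem:majorant} with $R=2$, $S=1$, $N=18$, and $\beta=1$. The contribution is at most $\|M_\ell/(w-1)\|$ times the part of $-\log(1-y_\ell)$ of order at least $3$ in $u$. This gives the following table, whose last column uses $m_\ell\le2^{\ell-2}$.
\end{itemize}
{\small
\[
\begin{array}{c|cccc}
\ell&2&3&4&\ge5\\\hline
\|M_\ell/(w-1)\|\le&1&2&3&2^{\ell-2}\\
y_\ell\le&u+8u^2&u^2+13u^3&u^2+24u^4&\frac{u^{\lceil\ell/2\rceil}}{1-u}+\ell(2^{\ell-2}+1)u^\ell\\
\text{total contribution}<&0.0017&0.004&0.0007&0.006
\end{array}
\]}%
These bounds add up to less than $0.02$, as claimed. Now exponentiate, using $\|w-1\|=3$, and discard the terms of order at most $2$. By \eqref{eq:rho}, the contribution to $\varepsilon_0$ has norm at most
\[
\frac{0.58}3\Bigl(e^{3(0.214+0.031+0.02)}-1-3(0.214+0.031)-\tfrac92\cdot0.214^2\Bigr)<0.053.
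\]

\subsubsection*{Conclusion}
The three contributions give $\|\varepsilon_0\|<0.076$, and hence $\|\Sigma/P\|<1.66$. It remains to replace $P$ by $e^{Lw}$. Put $Z=e^{-Lw}P$. Since $e^L=P(1)$,
\[
\log Z=\sum_{j=g-2}^{\nu-3}\sum_{k\ge2}\frac{(-1)^{k+1}(w^k-w)}{k\,j^k}.
\]
Using $(2^k-2)/k\le2^{k-2}$ and \eqref{eq:range}, we obtain
\[
\Bigl\|\frac{\log Z}{1-w}\Bigr\|\le\sum_{j=g-2}^{\nu-3}\frac1{j(j-2)}\le\frac1{g-4}-\frac1{\nu-4}<0.0121.
\]
So $(Z-1)/(1-w)$ has norm at most $(e^{0.0363}-1)/3<0.0124$, and it vanishes at $w=0$. The proposition holds with
\[
\varepsilon=\varepsilon_0+\frac\Sigma P\cdot\frac{Z-1}{1-w},
\]
because $0.076+1.66\cdot0.0124<0.1$.\qed

\end{document}
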